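\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Schr\"odinger-Poisson minimizers for $2<p<3$]{Existence and non-existence of minimizers with prescribed $L^2$-norm for the Schr\"odinger-Poisson equation in the range $2<p<3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the problem of minimizing
$$F(u)=\frac12\int_{\R^3}|\nabla u|^2dx+\frac14\int_{\R^3}\int_{\R^3}\frac{u(x)^2u(y)^2}{|x-y|}dxdy-\frac1p\int_{\R^3}|u|^pdx$$
under the constraint $\|u\|_2^2=c$. Jeanjean and Luo solved it for $p\in[3,\frac{10}3]$ and left open the range $p\in(2,3)$, where minimizers were known for small $c$ only. For every $p\in(2,3)$ we show that there is a largest mass admitting a minimizer, and we locate it up to a factor $4$: minimizers exist for $c\le c_0$ and do not exist for $c\ge4c_0$, where $c_0$ is explicit in terms of a best interpolation constant. For large $c$ there is not even a local minimizer. As a byproduct we settle the critical coupling case for $p=3$.
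\end{abstract}
\maketitle

\section{Introduction}

We are concerned with the Schr\"odinger-Poisson equation
\begin{equation}\label{eq}
-\Delta u-\lambda u+(|x|^{-1}*u^2)u-|u|^{p-2}u=0\quad\mbox{in }\R^3 .
\end{equation}
Its solutions are the profiles of the standing waves $\psi=e^{-i\lambda t}u(x)$ of
$$i\partial_t\psi+\Delta\psi-(|x|^{-1}*|\psi|^2)\psi+|\psi|^{p-2}\psi=0,$$
a mean field model in which a local term replaces the exchange term of Hartree-Fock theory. Slater's approximation corresponds to $p=\frac83$.

One may prescribe either the frequency $\lambda$, as in \cite{R}, or the mass $\|u\|_2^2$. We prescribe the mass and work with real-valued functions. With
$$A(u)=\int_{\R^3}|\nabla u|^2dx,\quad B(u)=\int_{\R^3}\int_{\R^3}\frac{u(x)^2u(y)^2}{|x-y|}dxdy,\quad D(u)=\int_{\R^3}u^2dx,$$
the solutions of mass $c$ are the critical points of
$$F(u)=\frac12A(u)+\frac14B(u)-\frac1p\|u\|_p^p\quad\mbox{on}\quad S(c)=\{u\in H^1(\R^3):D(u)=c\},$$
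and $\lambda$ is a Lagrange multiplier. Let
$$m(c)=\inf_{S(c)}F,\qquad \M=\{c>0:\ m(c)\mbox{ has a minimizer}\}.$$

For $p\in(\frac{10}3,6)$ one has $m(c)=-\infty$. For $p\in[3,\frac{10}3]$ the set $\M$ was determined by Jeanjean and Luo \cite[Theorem 1.2]{JL}, following \cite{BS1}. It is a half-line $[c_1,\infty)$ if $p\in(3,\frac{10}3)$, and it is empty if $p=3$ or $p=\frac{10}3$. For $p\in(2,3)$, a range which contains Slater's exponent, $\M$ is known to contain all small masses \cite{CL,SS,BS,CDSS}. What happens for the other masses is stated as an open problem in \cite[Remark 1.3]{JL} and in the survey of Catto, Dolbeault, S\'anchez and Soler \cite[Table 1]{CDSS}. As far as we know it has remained open.

More is known for two related models. Lu and Otto \cite{LO} proved non-existence at large mass for the Thomas-Fermi-Dirac-von Weizs\"acker energy, which has an additional repulsive term $\int|u|^{10/3}$; see also \cite{FNV}. In the liquid drop model, explicit ranges of existence and non-existence were obtained in \cite{FN} and \cite{FKN}, and the gap between them was closed recently in \cite{CG}.

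Our first aim is to decide the question for $p\in(2,3)$ and all masses outside an interval $(c_0,4c_0)$. For $p\in(2,3]$ let $K_p$ be the best constant in the inequality
\begin{equation}\label{GN}
\|u\|_p^p\le K_p\,\big(A(u)B(u)\big)^{\frac{p-2}2}D(u)^{3-p},\qquad u\in H^1(\R^3),
\end{equation}
which is due to Lions \cite{L2} for $p=3$ and follows by interpolation for $p<3$ (see \cite{CDSS} and Section \ref{sec2}). For $p\in(2,3)$ we set
\begin{equation}\label{c0}
c_0=2\Big(\frac{p-2}{p}\,2^{\frac{p-2}2}K_p\Big)^{\frac1{2(3-p)}},\qquad e_0=\frac{3-p}{4(p-2)}\,c_0^2 .
\end{equation}
We begin with a description of the function $m$.

\begin{thm}\label{th1}
Let $p\in(2,3)$.
\begin{itemize}
\item[(i)] There is $c_*\in\M$ with $m(c_*)=-e_0c_*$. The minimizers of $m(c_*)$ realize equality in \eqref{GN}, and
$$0\le m(c)+e_0c\le e_0c_*\quad\mbox{for all }c>0 .$$
\item[(ii)] For every $c>0$ there are $a_1,\dots,a_N\in\M$ such that
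$$c=\sum_{i=1}^Na_i,\qquad m(c)=\sum_{i=1}^Nm(a_i),\qquad \frac{c}{4c_0}<N<1+\frac{2c}{c_0}.$$
\end{itemize}
\end{thm}

Our main result is the following.

\begin{thm}\label{th2}
Let $p\in(2,3)$.
\begin{itemize}
\item[(i)] If $0<c\le c_0$, then $m(c)$ has a minimizer, and every minimizing sequence is relatively compact in $H^1(\R^3)$ up to translations.
\item[(ii)] If $c\ge4c_0$, then $m(c)$ has no minimizer.
\item[(iii)] The set $\M$ is closed in $(0,\infty)$. In particular it has a largest element $c_{\max}\in[c_0,4c_0)$.
\end{itemize}
\end{thm}

\begin{remark}
The picture is the reverse of the one for $p\in(3,\frac{10}3)$. The factor $4$ does not depend on $p$, although $c_0$ degenerates at both ends of the range. By \eqref{Kbounds} and \eqref{Klim} below, $c_0\sim\sqrt{2(p-2)}$ as $p\to2$, and
$$c_{\max}^{\,2(3-p)}\to\tfrac{\sqrt2}3K_3<1\quad\mbox{as }p\to3 .$$
For $p=\frac83$ the proof gives existence for $c\le1.6\,c_0$ and non-existence for $c\ge3.47\,c_0$. In particular there is a minimizer if $c\le0.11$ and none if $c\ge0.35$; see Remark \ref{slater}.
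\end{remark}

\begin{remark}
We expect that $\M=(0,c_{\max}]$, but we do not prove it. Theorem \ref{th2} does not exclude gaps in $\M$ between $c_0$ and $c_{\max}$.
\end{remark}

\begin{remark}
For Theorem \ref{th2} (ii) we cut a minimizer along planes and average. This idea is due to Frank, Killip and Nam \cite{FKN}, and was used with smooth cut-offs in \cite{FNV}. Non-existence above an unspecified mass could be obtained by a direct adaptation of \cite{FNV}; the point here is that the bound matches (i). The comparison by scaling behind (i) is in the spirit of \cite{FN}. In the liquid drop model, analogues of Theorem \ref{th1} (i) and Theorem \ref{th2} (iii) are in \cite{FL}, and an analogue of Theorem \ref{th1} (ii) is in \cite{KMN}.
\end{remark}

The cutting argument says nothing about local minimizers. We exclude them by a different method. We call a critical point $u$ of $F$ on $S(c)$, with multiplier $\lambda$, \emph{stable} if
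\begin{equation}\label{stable}
F''(u)[w,w]-\lambda\|w\|_2^2\ge0\quad\mbox{for all }w\in H^1(\R^3)\mbox{ with }\int_{\R^3}uw\,dx=0 .
\end{equation}
Since $F$ is of class $C^2$, every local minimizer is stable.

\begin{thm}\label{th3}
For every $p\in(2,3)$ there is $\bar c>0$ such that, for $c>\bar c$, the functional $F$ has no stable critical point on $S(c)$. In particular it has no local minimizer on $S(c)$.
\end{thm}

\begin{remark}
No assumption is made on the sign, the symmetry or the energy of the critical point. Theorem \ref{th3} is the counterpart of \cite[Theorem 1.3]{JL}, which excludes all critical points of small mass for $p\in[3,\frac{10}3]$. Here stability cannot be dropped from the statement, because for $p\le\frac{12}5$ there are critical points of every mass (Remark \ref{radial}).
\end{remark}

Our last result concerns $p=3$ and the functional
$$F_b(u)=\frac12A(u)+\frac14B(u)-\frac b3\|u\|_3^3,\qquad b>0,$$
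discussed in \cite[Remark 1.2]{JL}. Let $b_0=3/(\sqrt2K_3)$. It is shown in \cite{CDSS} that $F_b$ has a minimizer on $S(c)$ if $b>b_0$ and none if $b<b_0$. The case $b=b_0$ is left open there. It amounts to the existence of an optimizer for $K_3$, an endpoint which is also excluded in \cite{BFV}.

\begin{thm}\label{th4}
The constant $K_3$ is attained, and $F_{b_0}$ has a minimizer on $S(c)$ for every $c>0$. Hence $F_b$ has a minimizer on $S(c)$ if and only if $b\ge b_0$.
\end{thm}

\noindent\textbf{Notations:} Unless stated otherwise $p\in(2,3)$, and
$$\gamma=\frac{p-2}2\in(0,\tfrac12),\qquad\eps=3-p=1-2\gamma,\qquad\tau=\frac{c_0^2}4 .$$
Thus $e_0=\eps\tau/(2\gamma)$. We put $H(u)=\frac12B(u)$ and $P(u)=\frac2p\|u\|_p^p$, so that
$$2F=A+H-P .$$
For $t,s>0$ let $u_{t,s}(x)=t^{1/2}s^{3/2}u(sx)$. Then $D(u_{t,s})=tD(u)$ and
\begin{equation}\label{scal}
A(u_{t,s})=ts^2A(u),\quad H(u_{t,s})=t^2sH(u),\quad P(u_{t,s})=t^{1+\gamma}s^{3\gamma}P(u).
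\end{equation}
We set $m(0)=0$, and $B_r(x)$ is the open ball of center $x$ and radius $r$. The letter $C$ denotes positive constants whose value may change.

\section{Preliminary results}\label{sec2}

We first recall why \eqref{GN} holds. If $\phi=|x|^{-1}*u^2$, then $-\Delta\phi=4\pi u^2$, so
$$4\pi\|u\|_3^3=\int\nabla\phi\cdot\nabla|u|\le\sqrt{4\pi A(u)B(u)} .$$
H\"older's inequality $\|u\|_p^p\le\|u\|_3^{6\gamma}D(u)^\eps$ now gives the upper bounds in
\begin{equation}\label{Kbounds}
(1+\gamma)^{-3/2}\Big(\frac{\sqrt2}{3\pi}\Big)^\gamma\le K_p\le K_3^{2\gamma}\le(4\pi)^{-\gamma},
\end{equation}
and the lower bound is the value of the quotient at a Gaussian. Testing \eqref{GN} with a fixed function gives $\liminf_{p\uparrow3}K_p\ge K_3$. Hence
\begin{equation}\label{Klim}
K_p\to K_3\quad\mbox{as }p\uparrow3 .
\end{equation}
By \eqref{c0}, inequality \eqref{GN} with its best constant can be written as
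\begin{equation}\label{GN2}
\gamma P\le(AH)^\gamma(\tau D)^\eps .
\end{equation}

\begin{lem}\label{lmlow}
We have $\inf_{c>0}m(c)/c=-e_0$. If $u\ne0$ and $F(u)=-e_0D(u)$, then $A(u)=H(u)=\gamma P(u)=\tau D(u)$.
\end{lem}

\begin{proof}
By \eqref{GN2} and the arithmetic-geometric mean inequality, $\gamma P\le\gamma A+\gamma H+\eps\tau D$, that is, $F\ge-e_0D$. Equality forces $A=H=\tau D=\gamma P$.

Given $u\neq0$, define $\theta\in(0,1]$ by $\gamma P=\theta(AH)^\gamma(\tau D)^\eps$. By \eqref{scal}, $\theta$ is the same for all $u_{t,s}$, and we can choose $t,s$ so that $v=u_{t,s}$ satisfies $A=H=\tau D$. Then $2F(v)=(2-\theta/\gamma)\tau D(v)$. Since $\theta$ can be arbitrarily close to $1$, the lemma follows.
\end{proof}

The next estimate is the classical hydrogen bound in the variable $x-y$.

\begin{lem}\label{lmH}
For every $u\in H^1(\R^3)$ we have $8H(u)^2\le A(u)D(u)^3$.
\end{lem}

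\begin{proof}
Let $\Psi(x,y)=u(x)u(y)$ and $\omega=(x-y)/|x-y|$. Then $(\operatorname{div}_x-\operatorname{div}_y)\,\omega=4/|x-y|$. Since $\int u\nabla u=0$, we have $\|(\nabla_x-\nabla_y)\Psi\|_2^2=2AD$. Therefore
$$8H=4B=-2\iint\Psi\,\omega\cdot(\nabla_x-\nabla_y)\Psi\le2D\sqrt{2AD}.\qedhere$$
\end{proof}

The remaining facts of this section are standard; see for instance \cite{L,BS,CDSS}.

\begin{lem}\label{lmm}
The function $m$ is continuous, subadditive and strictly decreasing on $[0,\infty)$, and $m(c)/c^3\to-\infty$ as $c\to0$.
\end{lem}

\begin{proof}
The inequality $m(a+a')\le m(a)+m(a')$ follows by placing two compactly supported test functions far apart. Using $u_{c,c}$ we get
$$\frac{2m(c)}{c^3}=\inf_{u\in S(1)}\big(A(u)+H(u)-c^{-2\eps}P(u)\big).$$
The right-hand side is a finite concave function of $c^{-2\eps}$. So it is continuous, and it tends to $-\infty$ as $c\to0$. Thus $m<0$ near $0$, and by subadditivity $m<0$ on $(0,\infty)$ and $m$ is strictly decreasing. Continuity at $0$ follows from Lemma \ref{lmlow}.
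\end{proof}

\begin{lem}\label{lmBL}
Let $p\in(2,3]$ and let $\{u_n\}$ be bounded in $H^1(\R^3)$ with $\|u_n\|_p\not\to0$. Up to a subsequence and translations, $u_n\rightharpoonup u\ne0$, and $v_n=u_n-u$ satisfies
$$X(u_n)=X(u)+X(v_n)+o(1)\quad\mbox{for }X=A,P,D,$$
and $B(u_n)\ge B(u)+B(v_n)+o(1)$.
\end{lem}

\begin{proof}
The existence of a nonzero weak limit is Lions' vanishing lemma \cite[Part II, Lemma I.1]{L}. The splitting of $A$ and $D$ is clear, and that of $P$ is the Brezis-Lieb lemma. Finally $u_n^2-u^2-v_n^2=2uv_n\to0$ in $L^{6/5}$. We apply the Hardy-Littlewood-Sobolev inequality and drop the nonnegative interaction between $u^2$ and $v_n^2$.
\end{proof}

We say that $c$ is \emph{binding} if $m(c)<m(a)+m(c-a)$ for all $a\in(0,c)$.

\begin{lem}\label{lmsplit}
Let $c>0$.
\begin{itemize}
\item[(i)] There is $a\in\M\cap(0,c]$ with $m(c)=m(a)+m(c-a)$.
\item[(ii)] If $c$ is binding, then $c\in\M$ and all minimizing sequences are relatively compact up to translations.
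\item[(iii)] If all masses in $(0,\hat c]$ are binding, then $c=\sum_{i=1}^Na_i$ and $m(c)=\sum_{i=1}^Nm(a_i)$ for some $a_i\in\M$ and $N<1+2c/\hat c$.
\end{itemize}
\end{lem}

\begin{proof}
A minimizing sequence $\{u_n\}$ is bounded in $H^1$ by the Gagliardo-Nirenberg inequality $P\le CA^{3\gamma/2}D^{1-\gamma/2}$. Also $\|u_n\|_p\not\to0$, since $m(c)<0$. Take $u$ and $v_n$ from Lemma \ref{lmBL} and let $a=D(u)$. By Lemma \ref{lmm},
$$m(c)\ge F(u)+\limsup F(v_n)\ge m(a)+m(c-a)\ge m(c).$$
Thus $F(u)=m(a)$, which gives (i). If $c$ is binding, then $a=c$. So $v_n\to0$ in $L^2$ and in $L^p$, and $\limsup F(v_n)=0$ gives $A(v_n)\to0$. This is (ii).

For (iii), apply (i) repeatedly to the remaining mass, as long as it is positive. After $n$ steps,
$$m(c)=m(a_1)+\dots+m(a_n)+m(c-a_1-\dots-a_n).$$
Subadditivity forces $m(a_i+a_j)=m(a_i)+m(a_j)$ for $i\ne j$, so $a_i+a_j>\hat c$. Hence at most one $a_i$ is at most $\hat c/2$, and $(n-1)\hat c/2<c$. In particular the process stops.
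\end{proof}

\section{Proofs of the main results}

We start with non-existence. Let
$$\zeta=\frac1\gamma\int_0^1\frac{1-t^\gamma}{1-t}\,dt=\sum_{n\ge1}\frac1{n(n+\gamma)} .$$
The sum is a convex function of $\gamma$, equal to $\pi^2/6$ at $\gamma=0$ and to $4(1-\log2)$ at $\gamma=\frac12$. Therefore
\begin{equation}\label{zeta}
8\zeta\le9.82\,(1-\eps)+13.16\,\eps=9.82+3.34\,\eps .
\end{equation}

\begin{lem}\label{lmcut}
If $u$ is a minimizer of $m(c)$, then $c^3\le32\,\zeta\gamma P(u)$.
\end{lem}

\begin{proof}
Let $h(z)=1/(1+e^{-z})$, so that $h'=h(1-h)$. For $k>0$, $\nu\in\mathbb S^2$ and $l\in\R$, define $\chi_1,\chi_2>0$ by
$$\chi_1(x)^2=h\big(k(x\cdot\nu-l)\big),\qquad\chi_2^2=1-\chi_1^2 .$$
By subadditivity $F(\chi_1u)+F(\chi_2u)\ge F(u)$, which reads
\begin{multline}\label{cut}
\iint\frac{\chi_1(x)^2\chi_2(y)^2u(x)^2u(y)^2}{|x-y|}dxdy\\
\le\int\big(|\nabla\chi_1|^2+|\nabla\chi_2|^2\big)u^2+\frac2p\int(1-\chi_1^p-\chi_2^p)|u|^p .
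\end{multline}
We have $|\nabla\chi_1|^2+|\nabla\chi_2|^2=\frac{k^2}4h'(k(x\cdot\nu-l))$, whose integral in $l$ is $k/4$. The substitution $t=\chi_1^2$ gives
$$\int_\R(1-\chi_1^p-\chi_2^p)\,dl=\frac1k\int_0^1\frac{1-t^{1+\gamma}-(1-t)^{1+\gamma}}{t(1-t)}\,dt=\frac{2\gamma\zeta}k .$$
The product $\chi_1(x)^2\chi_2(y)^2$ is nonnegative and at least $\chi_1(x)^2-\chi_1(y)^2$. So its integral in $l$ is at least $((x-y)\cdot\nu)_+$, whose mean over $\nu$ is $|x-y|/4$. Integrating \eqref{cut} in $l$ and averaging in $\nu$, we obtain
$$\frac{c^2}4\le\frac{kc}4+\frac{2\gamma\zeta}kP(u).$$
The best choice of $k$ gives the result.
\end{proof}

\begin{lem}\label{lmnon}
If $c\in\M$, then $c<4c_0$.
\end{lem}

\begin{proof}
Let $u$ be a minimizer of $m(c)$. Since $m$ is decreasing, $F(u_{t,s})\ge F(u)$ for $t\le1$ and $s>0$. Differentiating at $t=s=1$ gives
$$2A+H=3\gamma P,\qquad A+2H\le(1+\gamma)P .$$
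The first relation yields $AH\le\frac98(\gamma P)^2$, and then \eqref{GN2} gives $\gamma P\le(\frac98)^{\gamma/\eps}\tau c$. Adding the two relations gives $2\eps P\le-6F(u)\le6e_0c$, that is, $\gamma P\le\frac32\tau c$. By Lemma \ref{lmcut},
\begin{equation}\label{upper}
(c/c_0)^2\le8\zeta\,\min\Big\{\Big(\frac98\Big)^{\gamma/\eps},\ \frac32\Big\}.
\end{equation}
We now use \eqref{zeta}. If $\eps\le\frac14$, the right-hand side is at most $10.655\cdot\frac32<16$. If $\eps\ge\frac14$, then $\gamma/\eps\le\frac32$ and it is at most $13.16\cdot1.2<16$.
\end{proof}

The existence part rests on the following monotonicity property. Let
$$\sigma=\frac{2\gamma}{5-9\gamma}\in(0,2).$$

\begin{lem}\label{lmmono}
For all $c>0$ and $t\in(0,1)$,
$$m(tc)-\frac{(tc)^3}{80}\ge t^{1+\sigma}\Big(m(c)-\frac{c^3}{80}\Big).$$
\end{lem}

\begin{proof}
Let $q=(2-\sigma)/5$, $y=t^q$ and $s=t^{3q-1}$. The definition of $\sigma$ means that $\sigma-4\gamma+9\gamma q=0$. If $w\in S(tc)$, then $w_{1/t,s}\in S(c)$, and \eqref{scal} gives
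$$2t^{1+\sigma}m(c)\le2t^{1+\sigma}F(w_{1/t,s})=yA(w)+y^{-2}H(w)-P(w).$$
We use Lemma \ref{lmH}, minimize over the value of $A(w)$, and note that $t^3=t^{1+\sigma}y^5$. This gives
\begin{align*}
2F(w)-2t^{1+\sigma}m(c)&\ge(1-y)A(w)-(y^{-2}-1)\sqrt{A(w)(tc)^3/8}\\
&\ge-\frac{(y^{-2}-1)^2(tc)^3}{32(1-y)}=-\frac{t^{1+\sigma}c^3}{32}\,y(1-y)(1+y)^2 .
\end{align*}
Since
$$4(1-y^5)-5y(1-y)(1+y)^2=(1-y)^3(4+7y+4y^2)\ge0,$$
the last expression is at least $-\frac{c^3}{40}(t^{1+\sigma}-t^3)$. It remains to take the infimum over $w$.
\end{proof}

\begin{lem}\label{lmbind}
If $-2m(c)>\dfrac{\eps}{12\gamma}\,c^3$, then $c$ is binding.
\end{lem}

\begin{proof}
Let $t\in(0,1)$ and
$$f(t)=\frac{1-t^\sigma}{1-t}=\sigma\int_0^1(1-\theta+\theta t)^{\sigma-1}d\theta .$$
Then $1-t^{1+\sigma}-(1-t)^{1+\sigma}=t(1-t)(f(t)+f(1-t))$. Applying Lemma \ref{lmmono} with $t$ and with $1-t$, we get
\begin{equation}\label{bind}
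\frac{m(tc)+m((1-t)c)-m(c)}{t(1-t)}\ge\Big(\frac{c^3}{80}-m(c)\Big)\big(f(t)+f(1-t)\big)-\frac{3c^3}{80}.
\end{equation}
The hypothesis is equivalent to $\frac{c^3}{80}-m(c)>\frac{c^3}{80}\cdot\frac{4+\sigma}{3\sigma}$. So it suffices to show that
$$f(t)+f(1-t)\ge\frac{9\sigma}{4+\sigma}.$$
If $\sigma\ge1$, then $f$ is concave, and the left-hand side is at least $f(0)+f(1)=1+\sigma$. This is enough because $(1+\sigma)(4+\sigma)-9\sigma=(2-\sigma)^2$. If $\sigma\le1$, then $f$ is convex, and the left-hand side is at least
$$2f(\tfrac12)=4(1-2^{-\sigma})\ge4\sigma\log2\,\big(1-\tfrac\sigma2\log2\big).$$
The concave function $4\log2\,(1-\frac\sigma2\log2)(4+\sigma)$ exceeds $9.05$ at $\sigma=0$ and at $\sigma=1$, which ends the proof.
\end{proof}

To verify the hypothesis of Lemma \ref{lmbind} we need a good test function. The non-existence result provides one.

\begin{lem}\label{lmopt}
There is $c_*\in\M$ with $m(c_*)=-e_0c_*$. Any minimizer $u_*$ of $m(c_*)$ satisfies
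$$A(u_*)=H(u_*)=\gamma P(u_*)=\tau c_*,$$
and $Y=(c_*/c_0)^2$ belongs to $[2,8\zeta]$.
\end{lem}

\begin{proof}
By Lemmas \ref{lmm} and \ref{lmbind}, all small masses are binding. So by Lemmas \ref{lmsplit} (iii) and \ref{lmnon}, the infimum $-e_0$ of $m(c)/c$ may be computed over $(0,4c_0]$. Since $m(2c)\le2m(c)$, it may be computed over $[2c_0,4c_0]$, where it is attained at some $c$. Write $m(c)=m(c_*)+m(c-c_*)$ with $c_*\in\M$, as in Lemma \ref{lmsplit} (i). Then Lemma \ref{lmlow} forces $m(c_*)=-e_0c_*$ and gives the identities. Inserting them in Lemmas \ref{lmH} and \ref{lmcut} gives $8\tau\le c_*^2\le32\zeta\tau$.
\end{proof}

\begin{lem}\label{lmex}
Every $c\in(0,c_0]$ is binding.
\end{lem}

\begin{proof}
Let $t=c/c_*$. The function $(u_*)_{t,t}\in S(c)$ gives
\begin{equation}\label{trial}
-2m(c)\ge t^3\tau c_*\Big(\frac{t^{-2\eps}}\gamma-2\Big)=\frac{c^3}{4\gamma Y}\big(t^{-2\eps}-1+\eps\big).
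\end{equation}
Since $t^{-2}\ge Y$, by Lemma \ref{lmbind} it suffices to prove that
$$\frac{Y^\eps-1}\eps>\frac Y3-1 .$$
By \eqref{zeta}, $Y$ lies between $2$ and $Y_1=9.82+3.34\,\eps$. The difference of the two sides is concave in $Y$, so we only need to check these two values. At $Y=2$ the left-hand side is positive and the right-hand side is negative. At $Y_1$, since $\log9.82>2.284$,
$$\frac{Y_1^\eps-1}\eps\ge\log Y_1+\frac\eps2(\log Y_1)^2>2.28+2.6\,\eps>\frac{Y_1}3-1 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Lemma \ref{lmopt} gives $c_*$, and its identities give equality in \eqref{GN2}. The lower bound on $m$ is Lemma \ref{lmlow}. With $n=\lfloor c/c_*\rfloor$, Lemma \ref{lmm} gives $m(c)\le nm(c_*)\le-e_0(c-c_*)$. This proves (i). Point (ii) follows from Lemma \ref{lmsplit} (iii) with $\hat c=c_0$, together with Lemmas \ref{lmex} and \ref{lmnon}.
\end{proof}

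\begin{proof}[Proof of Theorem \ref{th2} (i) and (ii)]
Point (i) follows from Lemmas \ref{lmex} and \ref{lmsplit} (ii), and Point (ii) is Lemma \ref{lmnon}.
\end{proof}

Point (iii) is proved in Section \ref{sec4}.

\begin{remark}\label{slater}
For $p=\frac83$ we have $\gamma=\eps=\sigma=\frac13$ and $8\zeta=72-4\sqrt3\,\pi-36\log3<10.69$. So \eqref{upper} gives $c<3.47\,c_0$ on $\M$. Using $4(1-2^{-1/3})>0.825$ in \eqref{bind}, we see that $c$ is binding as soon as $-2m(c)>0.066\,c^3$. By \eqref{trial} this holds if
$$(c/c_0)^2<Y\big(\tfrac23+0.088\,Y\big)^{-3},$$
and the right-hand side exceeds $1.6^2$ for $Y\in[2,10.69]$. Finally \eqref{Kbounds} gives $0.071<c_0<0.1$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th4}]
We have $\frac12A+\frac14B\ge\sqrt{AB/2}$, with equality when $A=H$. Hence $F_{b_0}\ge0$ on $H^1(\R^3)$, and any $u\ne0$ with $F_{b_0}(u)=0$ attains $K_3$.

Let $p_n\uparrow3$, and let $u_n$ be the function $u_*$ of Lemma \ref{lmopt} for $p=p_n$. It realizes equality in \eqref{GN}, and it satisfies $A=H$ and $D^3/A=4Y\in[8,53]$. These properties are invariant under $u\mapsto u_{t,t}$, so we may assume that
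$$D(u_n)=1,\qquad\tfrac1{53}\le A(u_n)=H(u_n)\le\tfrac18 .$$
By H\"older's inequality and \eqref{Klim},
$$\|u_n\|_3^3\ge K_{p_n}^{1/(p_n-2)}\sqrt{A(u_n)B(u_n)}=K_3\sqrt{A(u_n)B(u_n)}+o(1).$$
Thus $F_{b_0}(u_n)\to0$ and $\|u_n\|_3\not\to0$. Lemma \ref{lmBL} gives $u\neq0$ with $F_{b_0}(u)+F_{b_0}(v_n)\le o(1)$, so $F_{b_0}(u)=0$. Finally $F_{b_0}(u_{t,t})=t^3F_{b_0}(u)=0$, and the mass of $u_{t,t}$ is arbitrary.
\end{proof}

\section{On local minimizers}\label{sec4}

In this section $u$ is a stable critical point of arbitrary mass, with multiplier $\lambda$. No constant depends on $u$ or on its mass. Let $\phi=|x|^{-1}*u^2$ and $V=\phi-\lambda$, so that
\begin{equation}\label{sys}
-\Delta u+Vu=|u|^{p-2}u,\qquad-\Delta\phi=4\pi u^2 .
\end{equation}
By elliptic regularity, $u$ and $\phi$ are of class $C^2$ and tend to $0$ at infinity. We write $\langle f,f'\rangle=\iint f(x)f'(y)|x-y|^{-1}dxdy$ for the Coulomb form, which is positive definite, and we set
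\begin{align*}
L_0(w,w')&=\int\nabla w\cdot\nabla w'+\big(V-(p-1)|u|^{p-2}\big)ww',\\
L(w,w')&=L_0(w,w')+2\langle uw,uw'\rangle .
\end{align*}
Condition \eqref{stable} says that $L\ge0$ on $u^\perp=\{w\in H^1:\int uw=0\}$. In particular $L$ is not negative definite on any two-dimensional space.

We shall bound the diameter of the compact set
$$\Omega_\delta=\{x\in\R^3:|u(x)|\ge\delta\}.$$
Stability prevents this set from having a well isolated piece, for the reason behind Earnshaw's theorem in electrostatics. On the other hand, a long set without isolated pieces creates a large potential $\phi$, which the following lemma forbids. The comparison between $u$ and $\phi$ in its proof is in the spirit of \cite{R}.

\begin{lem}\label{lmbd}
We have $-2\le\lambda\le0$, $|u|\le2$ and $\phi\le13$. Moreover $|\nabla u|+|\nabla^2u|+|\nabla\phi|\le C$, with $C$ depending only on $p$.
\end{lem}

\begin{proof}
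If $\lambda>0$, the form $\int|\nabla w|^2-\lambda w^2$ is negative definite on a two-dimensional subspace of $C_c^\infty$. Then $L$ is negative definite on a far translate of this subspace, which is impossible. So $\lambda\le0$ and $V\ge\phi>0$.

On the bounded open set $\{|u|-\frac\phi{4\pi}>1\}$ we have $-\Delta(|u|-\frac\phi{4\pi})\le|u|^{p-1}-u^2\le0$. By the maximum principle this set is empty. Let $U=\|u\|_\infty$. At a maximum point of $|u|$, \eqref{sys} gives $V\le U^{p-2}$. Hence $U\le1+U^{p-2}/(4\pi)$, so $U\le2$ and $-\lambda\le2$. Next,
$$-\Delta(\phi+u^2)=4\pi u^2-2|\nabla u|^2+2|u|^p-2Vu^2\le2u^2(2\pi+2-\phi).$$
This is nonpositive on $\{\phi+u^2>13\}$, so this set is also empty. The bounds on the derivatives follow from interior gradient and Schauder estimates.
\end{proof}

The next lemma combines the doubling argument of Pol\'a\v cik, Quittner and Souplet \cite{PQS} with test functions that are classical for stable solutions of the Lane-Emden equation \cite{Fa}. Because $p<3$, the Coulomb term is negligible where $u$ is small.

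\begin{lem}\label{lmdecay}
There are $\delta_0,C>0$, depending only on $p$, with the following property. For every $\delta\in(0,\delta_0]$ there is a point $z\in\R^3$ such that
\begin{equation}\label{decay}
|u(x)|\le C\dist\big(x,\Omega_\delta\cup\{z\}\big)^{-1/\gamma}\quad\mbox{for all }x\in\R^3 .
\end{equation}
\end{lem}

\begin{proof}
Let $\ell(x)=|u(x)|^{-\gamma}\in[2^{-\gamma},\infty]$, and let $k\ge1$ be a constant to be fixed. Call the ball $B_{k\ell(y)}(y)$ \emph{light} if $0<|u(y)|<\delta$ and $\ell\ge\ell(y)/2$ on it. We claim that, for suitable $k$ and $\delta_0$, no two light balls are disjoint.

Consider a light ball, and write $\mu=|u(y)|$ and $r=\ell(y)=\mu^{-\gamma}$. On this ball $|u|\le C\mu$. Let
$$\eta(x)=\Big(1-\frac{|x-y|}{kr}\Big)_+^{\frac p{p-2}},\qquad I=\int|u|^p\eta^2 .$$
By Kato's inequality, $\Delta|u|\ge-|u|^{p-1}\ge-C\mu r^{-2}$ on the ball, so $|u|+C\mu r^{-2}|x-y|^2$ is subharmonic there. Hence the mean of $|u|$ over $B_{\theta r}(y)$ is at least $\mu/2$ for some $\theta=\theta(p)\le\frac12$. It follows that $I\ge C^{-1}\mu^pr^3$. Since $|\nabla\eta|^2\le C(kr)^{-2}\eta^{4/p}$, H\"older's inequality gives
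$$\int u^2|\nabla\eta|^2\le C(kr)^{-2}\Big(\frac{(kr)^3}I\Big)^{1-\frac2p}I\le Ck^{1-\frac6p}I .$$
By Schur's test on the ball,
$$\langle u^2\eta,u^2\eta\rangle\le C(kr)^2\int u^4\eta^2\le Ck^2r^2\mu^{4-p}I\le Ck^2\delta^{2\eps}I .$$
Multiplying the first equation of \eqref{sys} by $u\eta^2$ gives
$$L_0(u\eta,u\eta)=\int u^2|\nabla\eta|^2-(p-2)I .$$
We fix $k$ large and then $\delta_0$ small, and obtain
$$L_0(u\eta,u\eta)+4\langle u^2\eta,u^2\eta\rangle<0 .$$
Suppose that $\eta_1,\eta_2$ come from disjoint light balls. Then $L_0(u\eta_1,u\eta_2)=0$. Since $\langle f+f',f+f'\rangle\le2\langle f,f\rangle+2\langle f',f'\rangle$, the form $L$ is negative definite on the span of $u\eta_1$ and $u\eta_2$. This contradiction proves the claim.

Let $Z$ be the set of points $x$ such that $u(x)\ne0$ and $B_{2k\ell(x)}(x)\cap\Omega_\delta=\emptyset$. For $x\in Z$, the ball $B_{2k\ell(x)}(x)$ contains a light ball. Indeed, if $B_{k\ell(x)}(x)$ is not light, it contains a point $x'$ with $\ell(x')<\ell(x)/2$, and then $B_{2k\ell(x')}(x')\subset B_{2k\ell(x)}(x)$. This step can be repeated only finitely often, since $\ell$ is bounded below.

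If $Z\neq\emptyset$, choose $z\in Z$ with $\ell(z)\le2\inf_Z\ell$; otherwise choose any $z$. By the claim, every $x\in Z$ satisfies $|x-z|\le2k(\ell(x)+\ell(z))\le6k\ell(x)$. If $x\notin Z$ and $u(x)\ne0$, then $\dist(x,\Omega_\delta)\le2k\ell(x)$. This proves \eqref{decay}.
\end{proof}

In the next two lemmas we fix $\delta\in(0,\delta_0]$ and write $\Omega=\Omega_\delta$. Constants may depend on $p$ and $\delta$. By Lemma \ref{lmbd} there are $r_0\in(0,1)$ and $\kappa>0$ such that
\begin{equation}\label{r0}
|u|\ge\frac\delta2\ \mbox{ on }B_{r_0}(y)\mbox{ for all }y\in\Omega,\qquad\phi(x)\ge\frac\kappa{1+\dist(x,\Omega)} .
\end{equation}

\begin{lem}\label{lmearn}
There is $g_0\ge100$ with the following property. Let $g_0\le g\le R$, and let $\Gamma\subset\Omega\cap B_R(x_0)$ be a nonempty set with $\dist(\Gamma,\Omega\setminus\Gamma)\ge g$. Then $\Omega$ contains no point $y$ with $4R\le|y-x_0|\le g^6$.
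\end{lem}

\begin{proof}
\emph{Step 1: a cut-off around $\Gamma$.} Let $d=\dist(\cdot,\Gamma)$, and choose $b\in\{g/8,3g/8\}$ with $|d(z)-b|\ge g/8$. On the layer $\Sigma=\{|d-b|\le g/16\}$, the distance to $\Omega\cup\{z\}$ is at least $g/16$ and the distance to $\Omega$ is at most $g/2$. By \eqref{decay} and \eqref{r0}, $|u|^{p-2}\le Cg^{-2}$ and $V\ge\kappa/g$ on $\Sigma$. So, if $g_0$ is large,
$$\Delta|u|\ge\alpha^2|u|\quad\mbox{in the interior of }\Sigma,\qquad\alpha^2=\frac\kappa{2g}.$$
If $|d(x)-b|\le2$, then $B_{g/32}(x)\subset\Sigma$. Comparison on this ball with a multiple of $\sinh(\alpha|\cdot-x|)/|\cdot-x|$ gives $|u(x)|\le Ce^{-\kappa'\sqrt g}$ for some constant $\kappa'>0$. Since $|\Delta u|\le C|u|$, interior estimates give
\begin{equation}\label{small}
|u|+|\nabla u|\le Ce^{-\kappa'\sqrt g}\quad\mbox{on }\{|d-b|\le1\}.
\end{equation}
Let $\eta$ be the convolution of the characteristic function of $\{d\le b\}$ with a fixed nonnegative mollifier supported in $B_1(0)$. Then $\eta$ is supported in $B_{2R}(x_0)$, and its derivatives are bounded and supported in $\{|d-b|\le1\}$. Put $\rho=\eta^2u^2$ and $\Phi=|x|^{-1}*\rho$. By \eqref{r0}, $\int\rho\ge C^{-1}$.

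\emph{Step 2: translating $\rho$ costs almost nothing.} For $j=1,2,3$ let
$$w_j=\eta^2\partial_ju+u\eta\,\partial_j\eta .$$
Then $uw_j=\frac12\partial_j\rho$, so $w_j\in u^\perp$. Differentiating \eqref{sys} gives $L_0(\partial_ju,\xi)=-\int u\,\partial_j\phi\,\xi$ for all compactly supported $\xi\in H^1$. In the following computation, every term containing a derivative of $\eta$ is $O(E)$ with $E=R^3e^{-\kappa'\sqrt g}$, by \eqref{small} and Lemma \ref{lmbd}. Thus
\begin{align*}
\sum_jL_0(w_j,w_j)&=\sum_jL_0(\partial_ju,\eta^4\partial_ju)+O(E)\\
&=-\int\eta^4u\nabla u\cdot\nabla\phi+O(E)\\
&=\frac12\int\eta^4u^2\Delta\phi+O(E)=-2\pi\int\rho^2+O(E).
\end{align*}
On the other hand,
$$2\sum_j\langle uw_j,uw_j\rangle=\frac12\int\nabla\Phi\cdot\nabla\rho=2\pi\int\rho^2 .$$
Hence $\sum_jL(w_j,w_j)=O(E)$. Each term is nonnegative by stability, so $L(w_1,w_1)\le CE$ in any orthonormal system of coordinates.

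\emph{Step 3: interaction with $y$.} Suppose that $y\in\Omega$ and that $r=|y-x_0|$ lies in $[4R,g^6]$. Choose the first coordinate axis along $y-x_0$. Let $\psi$ be the translate to $y$ of a fixed radial function in $C_c^\infty(B_{r_0}(0))$ with integral $1$, and let $w'=\partial_1\psi/u$. Then $w'\in u^\perp$, and $L(w',w')\le C$ by \eqref{r0} and Lemma \ref{lmbd}. The supports of $w_1$ and $w'$ are disjoint, and $\Phi$ is harmonic on $B_{r_0}(y)$. Hence
$$-L(w_1,w')=-\int\partial_1\Phi\,\partial_1\psi=\partial_1^2\Phi(y)=\int\frac{3(y_1-x_1)^2-|y-x|^2}{|y-x|^5}\rho(x)\,dx .$$
On the support of $\rho$ we have $|x-x_0|\le r/2$, and therefore $(y_1-x_1)^2\ge\frac34|y-x|^2$. So $|L(w_1,w')|\ge C^{-1}r^{-3}$. The Cauchy-Schwarz inequality for the nonnegative form $L$ on $u^\perp$ now gives $r^{-6}\le CE$. Since $R\le r\le g^6$, this implies $1\le Cg^{54}e^{-\kappa'\sqrt g}$, which is false if $g_0$ is large.
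\end{proof}

\begin{lem}\label{lmdiam}
There is $R_\delta$, depending only on $p$ and $\delta$, such that $\diam\Omega_\delta\le R_\delta$.
\end{lem}

\begin{proof}
Let $g\ge g_0$ be such that $\diam\Omega>8g^5$, and let $x_0\in\Omega$. We claim that $\Omega$ meets every shell
$$\{r\le|x-x_0|<r+g\},\qquad0\le r\le g^5-g .$$
Suppose that it misses one of them. Let $y$ be a point of $\Omega\setminus B_{4g^5}(x_0)$ closest to $x_0$. Lemma \ref{lmearn} with $\Gamma=\Omega\cap B_r(x_0)$ and $R=g^5$ shows that $|y-x_0|>g^6$. Put $g'=|y-x_0|/4$. The set $\Gamma'=\Omega\cap B_{4g^5}(x_0)$ is contained in $B_{g'}(x_0)$, and its distance to $\Omega\setminus\Gamma'$ is at least $g'$. Then the point $y$ contradicts Lemma \ref{lmearn}, applied to $\Gamma'$ with both parameters equal to $g'$. This proves the claim.

Define
$$\beta(g)=\inf_{x\in\Omega}\frac1g\int_{B_g(x)}u^2 .$$
Let $J\ge g^4/4$ be the number of integers $j\ge0$ with $3j+2\le g^4$. For each of them the claim gives a point $y_j\in\Omega$ with $3jg\le|y_j-x_0|<(3j+1)g$. The balls $B_g(y_j)$ are disjoint, and $B_g(y_j)\subset B_{(3j+2)g}(x_0)\subset B_{g^5}(x_0)$. As $x_0\in\Omega$ is arbitrary, we obtain
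$$\beta(g^5)\ge\frac{\beta(g)}4,\qquad\phi(x_0)\ge\sum_{j=0}^{J-1}\frac{\beta(g)}{3j+2}\ge\frac{\beta(g)}3\log J\ge\beta(g)\log g .$$
Now let $g_n=g_0^{5^n}$. If $\diam\Omega>8g_{n+1}$, these inequalities hold for $g=g_0,\dots,g_n$. With Lemma \ref{lmbd} they give
$$13\ge\beta(g_n)\log g_n\ge\Big(\frac54\Big)^n\beta(g_0)\log g_0 .$$
Since $\beta(g_0)\ge C^{-1}$ by \eqref{r0}, this bounds $n$ in terms of $p$ and $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Take $\delta=\delta_0$. By Lemma \ref{lmdiam}, $\Omega_{\delta_0}$ is contained in a closed ball $\mathcal B$ whose radius depends only on $p$. By Lemmas \ref{lmbd} and \ref{lmdecay},
$$u(x)^2\le\min\big\{4,\ C\dist(x,\mathcal B\cup\{z\})^{-2/\gamma}\big\}.$$
Since $2/\gamma>4$, the integral of the right-hand side is bounded by a constant $\bar c$ that depends only on $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2} (iii)]
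Let $a_n\in\M$ with $a_n\to c>0$, and let $u_n$ be a minimizer of $m(a_n)$. The sequence $\{u_n\}$ is bounded in $H^1$. Since $F(u_n)\to m(c)<0$, the norms $\|u_n\|_p$, and hence the norms $\|u_n\|_\infty$, are bounded away from $0$. After translations, $|u_n(0)|\ge\delta_1$ for some $\delta_1\in(0,\delta_0]$.

Each $u_n$ is stable. So for every $\delta\le\delta_1$, Lemma \ref{lmdiam} gives
$$\int_{|x|>R_\delta}|u_n|^p\le\delta^{p-2}a_n .$$
Thus a subsequence converges weakly in $H^1$ and strongly in $L^p$ to some $u$. Then $D(u)\le c$ and $F(u)\le m(c)$. Since $m$ is strictly decreasing, $D(u)=c$, and so $c\in\M$.
\end{proof}

\begin{remark}\label{radial}
Let $p\in(2,\frac{12}5]$ and $c>0$. The infimum of $F$ over the radial functions with $D\le c$ is negative. It is attained at some $u\neq0$, because radial $H^1$ functions embed compactly in $L^p$. If $D(u)<c$, differentiating $F(u_{t,s})$ gives $2A+H=3\gamma P$ and $A+2H=(1+\gamma)P$. Then $3A=(5\gamma-1)P\le0$, which is impossible. So $u\in S(c)$, and by symmetric criticality $u$ is a critical point of $F$ on $S(c)$. By Theorem \ref{th3} it is not stable when $c>\bar c$.
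\end{remark}

\end{document}
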